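\documentclass{amsart}
\newtheorem{Theo}{Theorem}

\begin{document}
\title{The equation $\omega(n)=\omega(n+1)$ without sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof that infinitely many pairs of
consecutive integers have equally many distinct prime factors. It needs
neither a sieve nor a computation.
\end{abstract}
\maketitle

Let $\omega(n)$ count the distinct primes dividing $n$. The aim of this
note is an elementary proof of a result of J.-C. Schlage-Puchta~\cite{SP}:
\begin{Theo}
The equation $\omega(n)=\omega(n+1)$ has infinitely many solutions in
positive integers.
\end{Theo}
The proof in \cite{SP} combines a sharp sieve bound of
D. R. Heath-Brown~\cite{HB3} with five 24-digit integers found by
computer. (According to \cite{OEIS}, Y. Buttkewitz later found a
non-computational proof, which we have not seen.) Goldston, Graham, Pintz
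and Y{\i}ld{\i}r{\i}m~\cite{GGPY} quickly deduce a stronger statement from
their theorem on products of two primes, but that theorem rests on the
Goldston--Pintz--Y{\i}ld{\i}r{\i}m sieve and on estimates of
Bombieri--Vinogradov type. Tao and Ter\"av\"ainen~\cite{TT} count the
solutions at almost all scales, using deep bounds for correlations of
multiplicative functions. We shall need only the Chinese remainder theorem,
Bertrand's postulate that $(x,2x]$ contains a prime for $x\geq 1$, and
Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+O(1)$ for $x\geq 3$; see
\cite{HW}. All implied constants are absolute.

Like \cite{SP}, we follow the plan of Heath-Brown~\cite{HB1}, which grew
out of work of C. Spiro: the pigeonhole principle is applied to $k$
integers, any two of which become consecutive on division by their
difference. Such special sets were built from congruences in \cite{HB1},
and in \cite{HB2} with elements of size $\exp(k^{O(1)})$. We add two
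observations. First, a symmetry in the small primes adapts such sets to
$\omega$, for every $k$. Second, $\omega$ has mean value $O(\log k)$ on
integers of this size, so the pigeonhole principle applies without any
sieving. The second point is made precise by the next statement. Its proof
is in the spirit of the work of Erd\H{o}s, S\'ark\"ozy and
Pomerance~\cite{ESP} on $n+\omega(n)=m+\omega(m)$, and the device of
adjoining prime factors also occurs in \cite{GGPY}.
\begin{Theo}
Let $k$ be sufficiently large, let $Q$ be an integer with
$\log\log Q\leq k/5$, and let $a_1,\ldots,a_k$ be distinct integers in
$[1,Q]$. Then $\omega(n+a_i)=\omega(n+a_j)$ for some positive multiple $n$
of $Q$ and some $i\neq j$.
\end{Theo}

To see this, we first give all the $n+a_i$ the same number of fixed prime
factors. Put $w=\omega(Q)$ and $w_i=w-\omega(\gcd(a_i,Q))$. Distribute the
first $w_1+\dots+w_k$ primes exceeding $Q$ among the indices so that $i$
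receives $w_i$ of them, and let $R$ be the product of $Q$ and all these
primes. There are at most $kw$ of them, and since $2^w\leq Q$, Bertrand's
postulate bounds each by $2^{kw}Q\leq Q^{k+1}$. Hence
$\log R\ll k^2(\log Q)^2$, and
\begin{equation}\label{R}
\log\log R\leq 2\log\log Q+O(\log k)\leq \frac{2k}{5}+O(\log k).
\end{equation}
By the Chinese remainder theorem there is a multiple $n_0\in[1,R]$ of $Q$
such that $q\mid n_0+a_i$ whenever the prime $q$ was given to $i$. Such a
$q$ divides no other $n_0+a_j$, because $0<|a_i-a_j|<q$.

Consider $n=n_0+tR$ for $0\leq t<R$. Exactly
$\omega(\gcd(a_i,Q))+w_i=w$ prime factors of $R$ divide $n+a_i$. Any other
prime $p\leq R$ divides $n+a_i$ for at most $R/p+1$ values of $t$. Finally,
$n+a_i<(R+1)^2$ has at most one prime factor exceeding $R$. So for each
$i$, Mertens' estimate gives
\begin{equation}\label{mean}
\frac1R\sum_{t=0}^{R-1}\bigl(\omega(n_0+tR+a_i)-w\bigr)
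\leq 1+\sum_{p\leq R}\Bigl(\frac1p+\frac1R\Bigr)=\log\log R+O(1).
\end{equation}
By \eqref{R} this is less than $(k-1)/2$ for large $k$. Thus for some $t$
the $k$ non-negative integers $\omega(n+a_i)-w$ have a sum less than
$k(k-1)/2=0+1+\dots+(k-1)$. Two of them must coincide, and Theorem 2
follows.

We turn to Theorem 1. For every large $k$ we shall construct $Q$ and
$a_1,\ldots,a_k$ as in Theorem 2 whose differences $d_{ij}=|a_i-a_j|$ are
at most $Q/k$ and have the following property: if $i<j$ and $n$ is a
positive multiple of $Q$, then $d_{ij}$ divides $n+a_i$ and $n+a_j$, and
\begin{equation}\label{loss}
\omega(n+a_i)-\omega\Bigl(\frac{n+a_i}{d_{ij}}\Bigr)
=\omega(n+a_j)-\omega\Bigl(\frac{n+a_j}{d_{ij}}\Bigr).
\end{equation}
Granting this, take $n$ and $i<j$ from Theorem 2. The two quotients in
\eqref{loss} are then consecutive integers with the same value of
$\omega$. Both exceed $Q/d_{ij}\geq k$, and as $k$ is arbitrarily large,
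Theorem 1 follows.

For the construction, put $s=k^4$. Let $U$ be the product of the first $s$
primes, let $V$ be the product of the next $s$ primes, and put
$W=(UV)^{k+1}$. Each of these primes is at most $2^{2s}$ by Bertrand's
postulate, so $\log W\ll ks^2=k^9$. With integers $0\leq t_i<W^2$ still to
be chosen, define
\[
h_i=U^iV^{k+1-i}+t_iW\qquad(1\leq i\leq k),
\]
so that $0<h_i<W^3$. In any integer congruent to $h_i$ modulo $W$, the
primes of $U$ occur with exponent exactly $i$, and those of $V$ with
exponent exactly $k+1-i$. Hence for $i<j$ we have
\[
|h_i-h_j|=U^iV^{k+1-j}e_{ij},
\]
where $e_{ij}$ is a positive integer coprime to $W$, and in particular odd.

We claim that the $t_i$ can be chosen so as to make the $e_{ij}$ pairwise
coprime. Choose them independently and uniformly at random. A prime $p$
dividing some $e_{ij}$ satisfies $p\nmid W$ and $2s<p<W^3$. For such a $p$,
if all variables but one of $t_i,t_j$ are fixed, the condition
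$p\mid h_i-h_j$ confines the remaining one to a single class modulo $p$,
and so has probability at most $1/p+1/W^2$. Of two different pairs of
indices, the second contains an index not in the first. Therefore $p$
divides both of the corresponding differences with probability at most
$(1/p+1/W^2)^2\leq 2/p^2+2/W^4$. There are fewer than $k^4/8$ ways to pick
two pairs, so the probability that the $e_{ij}$ are not pairwise coprime is
at most
\[
\frac{k^4}{8}\sum_{2s<p<W^3}\Bigl(\frac{2}{p^2}+\frac{2}{W^4}\Bigr)
\leq\frac{k^4}{8}\Bigl(\frac1s+\frac2W\Bigr)\leq\frac38 .
\]
This proves the claim.

Fix such $t_i$ and put $E=\prod_{i<j}e_{ij}$. The Chinese remainder theorem
provides an integer $0\leq b<WE^2$ with
\[
b\equiv 0\pmod W,\qquad 2b+h_i+h_j\equiv 0\pmod{e_{ij}^2}\quad(i<j).
\]
We take
\[
a_i=b+h_i,\qquad Q=W^4E^2 .
\]
The $a_i$ are distinct, $0<a_i<WE^2+W^3\leq Q$, and
$d_{ij}=|h_i-h_j|<W^3\leq Q/k$. Moreover
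$\log Q\ll k^2\log W\ll k^{11}$, so $\log\log Q\leq k/5$ for large $k$.

To verify \eqref{loss}, let $i<j$ and let $n$ be a positive multiple of
$Q$. The sum of $n+a_i$ and $n+a_j$ is divisible by $e_{ij}^2$, and their
difference is $\pm d_{ij}$. So $2(n+a_i)$ and $2(n+a_j)$ are each congruent
to $\pm d_{ij}$ modulo $e_{ij}^2$. As $e_{ij}$ is odd, this gives the last
row of the following table, which lists the exponents of every prime
$p\mid d_{ij}$. The first two rows hold because $n+a_i\equiv h_i$ and
$n+a_j\equiv h_j$ modulo $W$.
\[
\begin{array}{l|ccc}
 & d_{ij} & n+a_i & n+a_j\\ \hline
p\mid U & i & i & j\\
p\mid V & k+1-j & k+1-i & k+1-j\\
p^v\parallel e_{ij},\ v\geq 1 & v & v & v
\end{array}
\]
We see that $d_{ij}$ divides both numbers. In the division, $n+a_i$ loses
precisely the primes of $U$ and of $e_{ij}$, while $n+a_j$ loses precisely
the primes of $V$ and of $e_{ij}$. Both sides of \eqref{loss} therefore
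equal $s+\omega(e_{ij})$, which completes the proof of Theorem 1.

The same argument yields arbitrarily large sets with the two properties
required of the quintuple in \cite{SP}. Indeed, for our $Q$ the bound in
\eqref{mean} is $O(\log k)$. So for some $n$ at least half of the numbers
$\omega(n+a_i)-w$ are $O(\log k)$, and $\gg k/\log k$ of them are equal. By
\eqref{loss}, any two of the corresponding integers $x=n+a_i$, $y=n+a_j$
satisfy $\gcd(x,y)=|x-y|$ and $\omega(x/|x-y|)=\omega(y/|x-y|)$.

\end{document}
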